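# The sharp spectral inequality for the degenerate operator $-(x^\alpha u')'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffe, Phung and Slimani proved a Lebeau–Robbiano inequality for $-(x^\alpha u')'$ on $(0,1)$, $0\le\alpha<2$, for open sets $\omega$ and with constant $\exp(C_\omega\sqrt\Lambda/(2-\alpha)^2)$. We replace $(2-\alpha)^{-2}$ by $(2-\alpha)^{-1}\log\frac4{2-\alpha}$, allow every set of positive measure, and show that the new rate is optimal. More precisely, we determine the best constant for sums of the first $N$ eigenfunctions up to a factor $C^N$, with $C$ absolute, jointly in $N$, $\alpha$ and $|\omega|$. We also characterize the sets for which the constant stays bounded as $\alpha\to2$, and we prove observability of the heat equation from arbitrary space-time sets of positive measure with the optimal cost $\exp(C/(2-\alpha)^2)$.

## 1. Introduction and results

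For $\alpha\in[0,2)$, let $Pu=P_\alpha u=-(x^\alpha u')'$ be the self-adjoint operator on $L^2(0,1)$ considered in [BPS]. Its quadratic form is $\int_0^1x^\alpha|u'|^2$. The boundary conditions are $u(1)=0$, together with $u(0)=0$ if $\alpha<1$ and $(x^\alpha u')(0)=0$ if $\alpha\ge1$. Let $\lambda_1<\lambda_2<\cdots$ be its eigenvalues and $\Phi_j$ real orthonormal eigenfunctions. We write $\|\cdot\|$ for the norm of $L^2(0,1)$.

Throughout, $\omega\subset(0,1)$ is measurable with $|\omega|>0$. Set
$$V_N=\operatorname{span}(\Phi_1,\dots,\Phi_N),\qquad K_\alpha(N,\omega)=\sup_{0\ne u\in V_N}\frac{\|u\|}{\|u\|_{L^2(\omega)}}.$$
For $\Lambda\ge\lambda_1$, set $N_\alpha(\Lambda)=\#\{j:\lambda_j\le\Lambda\}$ and $\mathcal K_\alpha(\Lambda,\omega)=K_\alpha(N_\alpha(\Lambda),\omega)$.

Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line, and subscripts indicate other dependences. No constant depends on $\alpha$. We write $X\asymp Y$ for $cY\le X\le CY$.

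### Previous results

Buffe and Phung [BP] proved a spectral inequality for $P$ with a non-optimal power of $\Lambda$. The best estimate I know of is due to Buffe, Phung and Slimani [BPS, Theorem 1.1]: for open $\omega$,
$$\log\mathcal K_\alpha(\Lambda,\omega)\le C_\omega\frac{\sqrt\Lambda}{(2-\alpha)^2}.\tag{1.1}$$
They deduce that $e^{-tP}$ is observable from $\omega\times E$, with $\omega$ open and $E\subset(0,T)$ of positive measure, at cost $\exp(C_{\omega,E}(2-\alpha)^{-4})$.

For rectangles $(a,b)\times(0,T)$, Cannarsa, Martinez and Vancostenoble [CMV] showed that the logarithm of the null-control cost has exact order $(2-\alpha)^{-2}$ as $\alpha\to2$. Measurable space-time sets are treated for fixed degenerate equations in [LWYZ, YGGS]. For $\alpha=0$, the sharp dependence of $K_0(N,\omega)$ on $|\omega|$ follows from the Turán–Nazarov inequality [N].

### New results

Put
$$\kappa=1-\frac\alpha2,\qquad L=\min\{\kappa^{-1},\,N^{2/3}\kappa^{-1/3}\},\qquad Q=\kappa^{-1/2}L^{2N-2}.$$

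**Theorem 1.** For all $\alpha\in[0,2)$ and $N\ge1$ the following hold.

(a) For every $\omega$,
$$K_\alpha(N,\omega)\le C^N\,Q\,|\omega|^{\frac12-2N}.$$

(b) If $\omega=(1-m,1)$ with $0<m\le\frac12$, then $K_\alpha(N,\omega)\ge c^N\,Q\,|\omega|^{\frac12-2N}$.

(c) If $\omega\subset(a,1)$ with $a>0$, then $K_\alpha(N,\omega)\ge c_a^N\,Q$.

Thus $\log K_\alpha(N,\omega)=\log Q+O_\omega(N)$ for every $\omega$ that stays away from $0$. In terms of $\Lambda$ we obtain the following.

**Corollary 2.** (a) For all $\alpha$, $\omega$ and $\Lambda\ge\lambda_1$,
$$\log\mathcal K_\alpha(\Lambda,\omega)\le C\,\frac{\sqrt\Lambda}{2-\alpha}\,\log\frac4{(2-\alpha)|\omega|}.$$

(b) If $\omega\subset(a,1)$ with $a>0$, then for all $\alpha$ and all $\Lambda\ge\Lambda_a$,
$$\log\mathcal K_\alpha(\Lambda,\omega)\ge c_a\,\frac{\sqrt\Lambda}{2-\alpha}\,\log\frac4{2-\alpha}.$$

(c) Fix such an $\omega$, fix $\Lambda>\frac14$, and put $\xi=\sqrt{4\Lambda-1}$. As $\alpha\to2$,
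$$\log\mathcal K_\alpha(\Lambda,\omega)\sim\frac2\pi\,(\xi-\arctan\xi)\,\frac1{2-\alpha}\log\frac1{2-\alpha}.$$

The lower bounds need some hypothesis on $\omega$ near $0$. Call $\omega$ *logarithmically thick* if there are $\ell,\delta>0$ such that $|I\cap\log\omega|\ge\delta$ for every interval $I\subset(-\infty,0]$ of length $\ell$.

**Theorem 3.** If $\omega$ is logarithmically thick, then $\log\mathcal K_\alpha(\Lambda,\omega)\le C_\omega\sqrt\Lambda$ for all $\alpha$ and all $\Lambda\ge\lambda_1$. Otherwise $\mathcal K_\alpha(\Lambda,\omega)\to\infty$ as $\alpha\to2$, for every $\Lambda>\frac14$.

The last result lowers the exponent $4$ of [BPS, Theorem 1.2] to the optimal value $2$ and removes all structure from the observation set.

**Theorem 4.** Let $D\subset(0,1)\times(0,T)$ be measurable with $|D|>0$. For all $\alpha\in[0,2)$ and $y_0\in L^2(0,1)$, the function $y(t)=e^{-tP}y_0$ satisfies
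$$\|y(T)\|\le\exp\Big(\frac{C_D}{(2-\alpha)^2}\Big)\iint_D|y|\,dx\,dt.$$
If $D\subset(a,1)\times(0,T)$ with $a>0$, the best constant is at least $\exp\big(c/(T(2-\alpha)^2)\big)$ for $\alpha$ close enough to $2$.

The proofs use no Carleman estimates. In the variable $s=\log x$ the eigenfunctions are entire. We isolate each mode with the operator $\prod_{i\ne j}(P-\lambda_i)$, bound this operator by Cauchy's inequalities on small discs, and pass from discs to real sets by counting zeros.

## 2. Eigenvalues and eigenfunctions

Let $\nu=|1-\alpha|/(2-\alpha)$, so that $\kappa\nu\le\frac12$ and $\frac12\le\kappa(1+\nu)\le\frac32$. Let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. By [G] for $\alpha<1$ and [CMV] for $\alpha\ge1$,
$$\lambda_j=\kappa^2z_j^2,\qquad \Phi_j(x)=\frac{\sqrt{2\kappa}}{|J_\nu'(z_j)|}\,x^{(1-\alpha)/2}J_\nu(z_jx^\kappa).\tag{2.1}$$
In particular $\Phi_j'(1)^2=2\kappa\lambda_j$. The Sonin function $\lambda_j\Phi_j^2+x^\alpha\Phi_j'^2$ has derivative $-\alpha x^{\alpha-1}\Phi_j'^2\le0$. Hence
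$$\lambda_j\Phi_j(x)^2+x^\alpha\Phi_j'(x)^2\ge2\kappa\lambda_j\qquad(0<x\le1).\tag{2.2}$$

**Lemma 5.**

(i) $\sqrt{\lambda_j}\asymp1+\kappa j$. In particular $\lambda_j\le Aj^2$ for an absolute $A\ge1$.

(ii) $\lambda_N-\lambda_1\le CN^2/L^2$, and for $j\le N$,
$$\prod_{i\le N,\ i\ne j}|\lambda_i-\lambda_j|\ge(cN/L)^{2N-2}.$$

(iii) For fixed $\Lambda>\frac14$, we have $(2-\alpha)N_\alpha(\Lambda)\to(\xi-\arctan\xi)/\pi$ as $\alpha\to2$.

*Proof.* It is classical [W, Ch. XV] that $z_1$ is continuous in $\nu\ge0$, that $z_1>\nu$, and that $(z_1-\nu)\nu^{-1/3}\to1.855\ldots$ as $\nu\to\infty$. So the numbers $b_j=(z_j^2-\nu^2)^{1/2}$ satisfy $b_1\asymp1+\nu^{2/3}$.

The function $W(t)=J_\nu(e^t)$ solves $W''+(e^{2t}-\nu^2)W=0$. By Sturm comparison,
$$\pi/b_{j+1}\le\log(z_{j+1}/z_j)\le\pi/b_j.$$
Since $b_j\ge b_1\ge c$, this gives
$$\frac{2\pi z_j^2}{b_{j+1}}\le z_{j+1}^2-z_j^2=b_{j+1}^2-b_j^2\le\frac{Cz_j^2}{b_j}.\tag{2.3}$$
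The left inequality implies $b_{j+1}^3-b_j^3\ge2\pi(\nu^2+b_j^2)$. Hence $b_j^3\ge c\nu^2j$. By induction it also gives $b_j\ge c_0j$ with $c_0=\min\{\inf_\nu b_1,2\pi/7\}$, because $j^3+7j^2\ge(j+1)^3$. The right inequality then gives
$$b_{j+1}-b_j\le C(1+\nu^2/b_j^2)\le C(1+\nu^{2/3}j^{-2/3}).$$
Therefore $b_j\asymp j+\nu^{2/3}j^{1/3}$ and $z_j\asymp j+\nu$. As $j\ge1$, we may replace $\nu$ by $1+\nu\asymp\kappa^{-1}$ in both relations. This proves (i) and
$$\kappa b_j\asymp\kappa j+(\kappa j)^{1/3}.$$
Since $N/L=\max\{\kappa N,(\kappa N)^{1/3}\}$, we get $\lambda_N-\lambda_1\le\kappa^2b_N^2\le CN^2/L^2$.

By (2.3) again,
$$\lambda_{j+1}-\lambda_j\ge c\kappa\,\frac{(1+\kappa j)^2}{\kappa j+(\kappa j)^{1/3}}\ge c\max\{\kappa^2j,\ \kappa^{2/3}j^{-1/3}\}.$$
Summing, we find for $i,j\le N$ that
$$|\lambda_i-\lambda_j|\ge c\max\{\kappa^2,\kappa^{2/3}N^{-4/3}\}\,(i-j)^2=c\,(i-j)^2/L^2.$$
Now (ii) follows from $(j-1)!\,(N-j)!\ge2^{1-N}(N-1)!\ge(N/2e)^{N-1}$.

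For (iii), $N_\alpha(\Lambda)$ is the number of zeros of $t\mapsto J_\nu(\nu e^t)$ in $(0,t_\alpha]$, where $e^{t_\alpha}=\sqrt\Lambda/(\kappa\nu)\to2\sqrt\Lambda$. This function solves $W''+\nu^2(e^{2t}-1)W=0$. Apply Sturm comparison on each interval of a fixed partition, let $\alpha\to2$, and then refine the partition. This gives
$$\frac{N_\alpha(\Lambda)}\nu\to\frac1\pi\int_0^{\log(2\sqrt\Lambda)}\sqrt{e^{2t}-1}\,dt=\frac{\xi-\arctan\xi}\pi.$$
Finally, $(2-\alpha)\nu\to1$. ∎

## 3. Three lemmas on holomorphic functions

Under $x=e^s$, the differential operator $P$ becomes
$$\mathcal Pf=-e^{-2\kappa s}\big(f''+(\alpha-1)f'\big).$$
The function $\phi_j(s)=\Phi_j(e^s)$ solves the linear equation $\mathcal P\phi_j=\lambda_j\phi_j$, so it extends to an entire function. We write $[h]_r=\max_{|z|\le r}|h(z)|$ and count zeros with multiplicity. The next three lemmas are standard, and we include their short proofs.

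**Lemma 6.** Let $U$ be entire with values in a finite-dimensional Hilbert space. Suppose $|\mathcal PU|\le M^2|U|$ everywhere, with $M\ge1$. Put $\Theta=(|U|^2+M^{-2}|U'|^2)^{1/2}$. Then for $R\ge0$,
$$\Theta(s)\le e^{C_RM|s-s'|}\,\Theta(s')\qquad\text{whenever }\operatorname{Re}s,\operatorname{Re}s'\le R.$$

*Proof.* In this half-plane $|U''|\le|U'|+e^{2R}M^2|U|$. So the derivative of $(U,U'/M)$ has norm at most $3e^{2R}M\Theta$. Apply Gronwall's lemma on the segment $[s',s]$. ∎

**Lemma 7.** Let $h\not\equiv0$ be entire with $[h]_7\le e^n[h]_1$. Then $h$ has at most $2n$ zeros in $|z|\le2$. If $h(0)\ne0$ and $0<\eta\le1$, then
$$\log[h]_\eta\le\log|h(0)|+5n+\sum_{h(\zeta)=0}\log^+\frac\eta{|\zeta|}.$$

*Proof.* Let $\zeta_1,\dots,\zeta_d$ be the zeros in $|z|\le2$, and put $p=\prod(z-\zeta_k)$ and $g=h/p$. Choose $|z_*|=1$ with $|h(z_*)|=[h]_1$. We have $|p(z_*)|\le3^d$, and $|p|\ge5^d$ on $|z|=7$. Hence
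$$|g(z_*)|\le[g]_7\le(3/5)^de^n|g(z_*)|,$$
so $d\le2n$.

The function $H=\log([g]_7/|g|)$ is nonnegative and harmonic in $|z|<2$, and $H(z_*)\le n$. Harnack's inequality gives $H(0)\le3n$, so $[g]_\eta\le e^{3n}|g(0)|$. Multiply this by $[p]_\eta\le2^d|p(0)|\prod_k\max\{1,\eta/|\zeta_k|\}$. ∎

**Lemma 8.** For each $\delta>0$ there is $\theta\in(0,1)$ with the following property. Let $h$ be holomorphic near $\{|z|\le2r\}$ with $[h]_{2r}\le B$. If $|h|\le\varepsilon$ on a set $E\subset[-r,r]$ with $|E|\ge\delta r$, then $[h]_r\le B^{1-\theta}\varepsilon^\theta$.

*Proof.* We may assume that $r=\frac12$, $B=1$, $0<\varepsilon<1$ and $E$ is closed. The potential
$$V(z)=\int_E\log\Big|\frac{1-xz}{z-x}\Big|\,dx$$
is continuous on the closed unit disc, harmonic off $E$, zero on the unit circle, and at most an absolute constant $C_0$. For $|z|\le\frac12$ we have $V(z)\ge|E|\log\frac54$. The maximum principle in the unit disc minus $E$ gives $\log|h|\le C_0^{-1}V\log\varepsilon$. ∎

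## 4. Proof of Theorem 1(a)

Let $u=\sum_{j\le N}a_j\Phi_j\ne0$ and $f=\sum_{j\le N}a_j\phi_j$. For $\sigma\le0$ put
$$f_\sigma(z)=f(\sigma+z),\qquad\phi_{j,\sigma}(z)=\phi_j(\sigma+z),\qquad\mu_j=e^{2\kappa\sigma}\lambda_j.$$
Then $\mathcal P\phi_{j,\sigma}=\mu_j\phi_{j,\sigma}$, and $0<\mu_j\le AN^2$ for $j\le N$.

Let $0<\eta\le1$. By Cauchy's inequalities, applying $\mathcal P-\mu_i$ and shrinking a radius $r\le1$ by $\eta/(2N)$ multiplies the maximum modulus by at most $(CN/\eta)^2$. So for every $J\subset\{1,\dots,N\}$,
$$\Big[\prod_{i\in J}(\mathcal P-\mu_i)f_\sigma\Big]_{\eta/2}\le(CN/\eta)^{2|J|}\,[f_\sigma]_\eta.\tag{4.1}$$

**Step 1: observation from small discs.** We claim that
$$\|u\|\le C^NQ\,(\eta e^{\kappa\sigma})^{1-2N}\,[f_\sigma]_\eta\qquad(\sigma\le0,\ 0<\eta\le1).\tag{4.2}$$

By (2.2), either $|\phi_j(\sigma)|\ge\sqrt\kappa$ or $|\phi_j'(\sigma)|\ge e^{\kappa\sigma}\sqrt{\kappa\lambda_j}$. Since $\lambda_j\ge c$,
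$$[\phi_{j,\sigma}]_{\eta/2}\ge\max\big\{|\phi_j(\sigma)|,\tfrac\eta2|\phi_j'(\sigma)|\big\}\ge c\sqrt\kappa\,\eta e^{\kappa\sigma}.$$
Moreover,
$$\prod_{i\ne j}(\mathcal P-\mu_i)f_\sigma=a_j\prod_{i\ne j}(\mu_j-\mu_i)\,\phi_{j,\sigma}.$$
So (4.1) and Lemma 5(ii) give
$$|a_j|\,\big(cNe^{\kappa\sigma}/L\big)^{2N-2}\,c\sqrt\kappa\,\eta e^{\kappa\sigma}\le(CN/\eta)^{2N-2}[f_\sigma]_\eta.$$
As $\|u\|\le\sqrt N\max_j|a_j|$, this proves (4.2).

**Step 2: a growth bound independent of $\alpha$.** We claim that
$$[f_\sigma]_8\le C^N[f_\sigma]_1\qquad(\sigma\le0).\tag{4.3}$$

Put $U_k=N^{-2k}\prod_{i\le k}(\mathcal P-\mu_i)f_\sigma$ for $0\le k\le N$. Then $U_0=f_\sigma$, $U_N=0$ and
$$\mathcal PU_k=\mu_{k+1}U_k+N^2U_{k+1}\qquad(k<N).$$
So $U=(U_0,\dots,U_{N-1})$ satisfies $|\mathcal PU|\le(A+1)N^2|U|$. By (4.1) with $\eta=1$ and Cauchy's inequality, $|U(0)|+|U'(0)|\le C^N[f_\sigma]_1$. Lemma 6 now gives (4.3).

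**Step 3: counting zeros.** Let $Z$ be the multiset of zeros of $f$ in the half-strip $\{\operatorname{Re}s\le1,\ |\operatorname{Im}s|\le1\}$. We claim that
$$\sum_{\zeta\in Z}e^{(1-\kappa)\operatorname{Re}\zeta}\le CN.\tag{4.4}$$

Suppose first that $\alpha\ge1$. The discs $|s+k|\le2$, $k=0,1,2,\dots$, cover the half-strip. Each contains at most $CN$ zeros, by (4.3) and Lemma 7. Since $\frac12\le1-\kappa\le1$, summing a geometric series gives (4.4).

Now let $\alpha<1$, so that $1<2\kappa\le2$ and $\kappa\nu=(1-\alpha)/2$. By (2.1) and the power series of $J_\nu$,
$$f(s)=e^{(1-\alpha)s}G(e^{2\kappa s})$$
with $G$ entire. Every $w$ with $|w|=7e^2$ equals $e^{2\kappa s}$ for some $s$ with $|s|\le\log(7e^2)+\pi<8$. Hence
$$[G]_{7e^2}\le e^8[f]_8\le C^N[f]_1\le eC^N[G]_{e^2}.$$
By Lemma 7 applied to $G(e^2\,\cdot)$, the function $G$ has at most $CN$ zeros in $|w|\le e^2$. The map $s\mapsto e^{2\kappa s}$ sends the half-strip injectively into this disc. So $\#Z\le CN$, and (4.4) follows.

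**Step 4: from discs to measurable sets.** On a compact interval, the principle that a zero count and a bound of type (4.2) yield a Remez inequality with the same exponent appears in Friedland [F]. We need a weighted version on a half-line, which we prove by averaging.

Let $m=|\omega|$. For $\log(m/2)<\sigma<0$ put
$$\eta(\sigma)=\frac m2e^{-\kappa\sigma}\le1,\qquad S(\sigma)=\sum_{\zeta\in Z}\log^+\frac{\eta(\sigma)}{|\sigma-\zeta|}.$$
Combining (4.2), (4.3) and Lemma 7 gives, whenever $f(\sigma)\ne0$,
$$\|u\|\le C^NQ\,m^{1-2N}\,e^{S(\sigma)}\,|u(e^\sigma)|.\tag{4.5}$$

If the term of $S(\sigma)$ indexed by $\zeta$ is nonzero, then $|\sigma-\operatorname{Re}\zeta|\le1$. In that case $e^\sigma\le e^{1+\operatorname{Re}\zeta}$ and $\eta(\sigma)\le\frac{em}2e^{-\kappa\operatorname{Re}\zeta}$. Using $\int_{\mathbb R}\log^+(r/|t|)\,dt=2r$ and (4.4), we obtain
$$\int_{m/2}^1S(\log x)\,dx=\int_{\log(m/2)}^0S(\sigma)e^\sigma d\sigma\le e^2m\sum_{\zeta\in Z}e^{(1-\kappa)\operatorname{Re}\zeta}\le C_1mN.$$
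So $S(\log x)\le4C_1N$ on $(m/2,1)$, except on a set of measure at most $m/4$. By (4.5),
$$\|u\|\le C^NQ\,m^{1-2N}\,|u(x)|$$
for all $x\in(0,1)$ outside a set of measure at most $3m/4$. This inequality therefore holds on a subset of $\omega$ of measure at least $m/4$. Squaring and integrating over that subset proves Theorem 1(a). ∎

## 5. Lower bounds and proof of Corollary 2

Let $\psi(s,\lambda)$ solve $\mathcal P\psi=\lambda\psi$ with $\psi(0,\lambda)=0$ and $\partial_s\psi(0,\lambda)=1$. It is entire in $\lambda$, and $\psi(\log x,\lambda_j)=\Phi_j(x)/\Phi_j'(1)$. By Lemma 6,
$$|\psi(s,\lambda)|\le M^{-1}e^{CM|s|}\qquad(s\le0,\ |\lambda|\le M^2,\ M\ge1).$$

In the spirit of Güichal's lower bound for the heat equation [Gü], consider the divided difference
$$w_N(x,t)=\sum_{j=1}^N\frac{e^{-\lambda_jt}\,\Phi_j(x)}{\Phi_j'(1)\prod_{i\le N,\,i\ne j}(\lambda_j-\lambda_i)}
=\frac1{2\pi \mathrm i}\oint_{|\lambda|=M^2}\frac{e^{-\lambda t}\,\psi(\log x,\lambda)}{\prod_{i\le N}(\lambda-\lambda_i)}\,d\lambda.$$
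Here $M\ge1$ is any number with $M^2\ge2\lambda_N$, and $t\ge0$. Estimating the integral gives
$$|w_N(x,t)|\le2^NM^{1-2N}\exp\big(M^2t+CM|\log x|\big).\tag{5.1}$$
Keeping only the coefficient of $\Phi_1$, and using $\lambda_1\le C$, gives
$$\|w_N(\cdot,t)\|\ge c\,\kappa^{-1/2}e^{-Ct}\prod_{i=2}^N(\lambda_i-\lambda_1)^{-1}.\tag{5.2}$$

**Proof of Theorem 1(b) and (c).** Let $u=w_N(\cdot,0)\in V_N$. By (5.2) and Lemma 5(ii), $\|u\|\ge c^NQN^{2-2N}$.

For (b), take $M=\sqrt{2A}\,N/m$. On $(1-m,1)$ we have $|\log x|\le2m$, so (5.1) gives
$$\|u\|_{L^2(1-m,1)}\le C^NN^{1-2N}m^{2N-1/2}.$$
For (c), take $M=\sqrt{2A}\,N$, which gives $\|u\|_{L^2(a,1)}\le C_a^NN^{1-2N}$. Dividing proves both claims. ∎

**Proof of Corollary 2.** Write $N=N_\alpha(\Lambda)$.

(a) Lemma 5(i) gives $N\le C\sqrt\Lambda/\kappa$. Since $Q\le\kappa^{-2N}$, Theorem 1(a) gives $\mathcal K_\alpha\le(C/(\kappa|\omega|))^{2N}$.

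(c) By Lemma 5(iii), $\kappa N$ has a positive limit, and hence so does $\kappa L$. Theorem 1(a) and (c) give $\log\mathcal K_\alpha=2N\log(1/\kappa)+O_{\omega,\Lambda}(N)$. Insert the limit from Lemma 5(iii).

(b) We have $\sqrt\Lambda<\sqrt{\lambda_{N+1}}\le C(2+\kappa N)$. So $N\ge c\sqrt\Lambda/\kappa\ge2/\kappa$ once $\Lambda$ exceeds an absolute constant. Then $L=1/\kappa$ and $Q\ge\kappa^{-N}$, and Theorem 1(c) gives $\mathcal K_\alpha\ge(c_a/\kappa)^N$. This proves (b) for $\kappa\le\kappa_a$, with $\kappa_a>0$ small.

For $\kappa>\kappa_a$ it suffices to prove $\log\mathcal K_\alpha\ge c_a\sqrt\Lambda$. We use the classical heat-kernel argument (cf. [JL]). Fix a real $v\in C_c^\infty(0,a/2)$ with $\|v\|=1$, and let $y(t)=e^{-tP}v$. For $\beta>0$,
$$\frac d{dt}\|e^{\beta x}y\|^2=-2\int_0^1x^\alpha e^{2\beta x}(y_x^2+2\beta yy_x)\,dx\le2\beta^2\|e^{\beta x}y\|^2.$$
Hence $\|y(t)\|_{L^2(a,1)}\le e^{\beta^2t-\beta a/2}$. By the spectral theorem and Jensen's inequality, $\|y(t)\|\ge e^{-t\|v'\|^2}$.

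Take $\beta=\sqrt\Lambda$ and $t=a/(4\sqrt\Lambda)$, and let $u$ be the orthogonal projection of $y(t)$ onto $V_N$. Then $\|u-y(t)\|\le e^{-t\Lambda}=e^{-a\sqrt\Lambda/4}$. For $\Lambda\ge\Lambda_a$ we get $\|u\|\ge\frac12$ and $\|u\|_{L^2(\omega)}\le2e^{-a\sqrt\Lambda/4}$, as required. ∎

## 6. Proof of Theorem 3

**Thick sets.** The argument follows the local approach of Kovrijkine [K]. In this part, constants may depend on $\ell$ and $\delta$.

Let $u\in V_{N_\alpha(\Lambda)}$, $f(s)=u(e^s)$ and $M^2=1+2\Lambda$. The function $U=(M^{-2k}\mathcal P^kf)_{k\ge0}$ takes values in a finite-dimensional subspace of $\ell^2$ and satisfies $|\mathcal PU|\le M^2|U|$. For $v\in V_{N_\alpha(\Lambda)}$ we have $\|Pv\|\le\Lambda\|v\|$ and $\int x^2|v'|^2\le\int x^\alpha|v'|^2\le\Lambda\|v\|^2$. So the function $\Theta$ of Lemma 6 satisfies
$$\int_{-\infty}^0\Theta(s)^2e^s\,ds\le2\|u\|^2.$$

For $n\ge0$ let $I_n=[-(n+1)\ell,-n\ell]$, with centre $s_n$, and put
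$$B_n=\max_{|s-s_n|\le\ell}|f(s)|,\qquad\varepsilon_n^2=\frac2\delta\int_{I_n\cap\log\omega}|f|^2\,ds.$$
Lemma 6 gives $B_n\le e^{CM}\min_{I_n}\Theta$. Hence
$$\sum_nB_n^2e^{s_n}\le e^{CM}\|u\|^2,\qquad\sum_n\varepsilon_n^2e^{s_n}\le C\|u\|_{L^2(\omega)}^2.$$
By Chebyshev's inequality, $|f|\le\varepsilon_n$ on a subset of $I_n$ of measure at least $\delta/2$. Lemma 8 gives $\max_{I_n}|f|\le B_n^{1-\theta}\varepsilon_n^\theta$, with $\theta$ depending only on $\delta/\ell$. By Hölder's inequality,
$$\|u\|^2\le C\sum_n(B_n^2e^{s_n})^{1-\theta}(\varepsilon_n^2e^{s_n})^\theta\le e^{CM}\|u\|^{2-2\theta}\|u\|_{L^2(\omega)}^{2\theta}.$$
Since $\Lambda\ge\lambda_1\ge c$, we have $M\le C\sqrt\Lambda$. The first assertion follows.

**Sets that are not thick.** The map $u\mapsto e^{s/2}u(e^s)$ is unitary from $L^2(0,1)$ onto $L^2(-\infty,0)$. Let $P_2$ be the pull-back of the Dirichlet operator $-\partial_s^2+\frac14$. It acts as $-(x^2u')'$ and has no eigenvalues.

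The functions $v\in C^\infty([0,1])$ that vanish near $0$ and satisfy $v(1)=0$ form a core for $P_2$, and they lie in the domain of every $P_\alpha$. For such $v$,
$$\|(P_\alpha+\mathrm i)^{-1}(P_2+\mathrm i)v-v\|\le\|(P_2-P_\alpha)v\|\to0\qquad(\alpha\to2).$$
So $P_\alpha\to P_2$ in the strong resolvent sense. Since $0$ and $\Lambda$ are not eigenvalues of $P_2$, the projections $\mathbf 1_{(0,\Lambda)}(P_\alpha)$ converge strongly to $\mathbf 1_{(0,\Lambda)}(P_2)$ [RS, Theorem VIII.24]. Hence
$$\liminf_{\alpha\to2}\mathcal K_\alpha(\Lambda,\omega)\ge\frac{\|u\|}{\|u\|_{L^2(\omega)}}\qquad\text{for all }0\ne u\in\operatorname{Ran}\mathbf 1_{(0,\Lambda)}(P_2).\tag{6.1}$$

If $\omega$ is not logarithmically thick, there are intervals $[s_n-n,s_n+n]\subset(-\infty,0]$ that meet $\log\omega$ in measure less than $1/n$. Let $g\ne0$ be an even Schwartz function whose Fourier transform is supported in $\{k:k^2<\Lambda-\frac14\}$. The odd functions $g_n(s)=g(s-s_n)-g(s+s_n)$ correspond to admissible functions in (6.1). They satisfy $\|g_n\|_{L^2(-\infty,0)}\to\|g\|_{L^2(\mathbb R)}$ and $\|g_n\|_{L^2(\log\omega)}\to0$. So the lower limit in (6.1) is infinite. ∎

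## 7. Proof of Theorem 4

Inserting Corollary 2 into the argument of [BPS] would leave a squared logarithm in the exponent. We avoid this loss by using analyticity in time.

Write $y_0=\sum a_j\Phi_j$. For $s\in\mathbb C$ and $\operatorname{Re}t>0$ put
$$Y(s,t)=\sum_ja_je^{-\lambda_jt}\phi_j(s),\qquad g(t)=\partial_sY(0,t)=\sum_ja_j\Phi_j'(1)e^{-\lambda_jt}.$$
Let $0<\tau\le1$. Since $\lambda_j\ge c\kappa^2j^2$, for every $\beta>0$ we have
$$\sum_je^{\beta\sqrt{\lambda_j}-\tau\lambda_j}\le e^{\beta^2/(2\tau)}\sum_je^{-\tau\lambda_j/2}\le\frac C{\kappa\sqrt\tau}\,e^{\beta^2/(2\tau)}.\tag{7.1}$$
Lemma 6 with $M=1+\sqrt{\lambda_j}$ gives $[\phi_j]_{2R}\le e^{C_R\sqrt{\lambda_j}}$. So $Y$ is holomorphic, and
$$|Y(s,t)|\le e^{C_R/(\kappa^2\tau)}\|y_0\|\qquad(|s|\le2R,\ \operatorname{Re}t\ge\tau).\tag{7.2}$$

**Step 1: observation from a complex time disc.** We claim that
$$\|y(4\tau)\|\le e^{C/(\kappa^2\tau)}\,g^*,\qquad\text{where } g^*=\max_{|t-3\tau|\le\tau}|g(t)|.\tag{7.3}$$

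Let $F_j(\lambda)=\prod_{i\ge1,\,i\ne j}(1-\lambda/\lambda_i)=\sum_kd_{j,k}(-\lambda)^k$. Comparing coefficients with
$$\prod_{i\ge1}(1+x/i^2)=\sum_k\frac{\pi^{2k}x^k}{(2k+1)!}$$
gives $0\le d_{j,k}\le(C/\kappa^2)^k/(2k)!$. Since $F_j(\lambda_i)=0$ for $i\ne j$,
$$a_j\Phi_j'(1)F_j(\lambda_j)e^{-3\tau\lambda_j}=\sum_kd_{j,k}\,g^{(k)}(3\tau).\tag{7.4}$$
The interchange of sums is justified by $\sum_kd_{j,k}\lambda^k\le e^{C\sqrt\lambda/\kappa}$ and (7.1). By Cauchy's inequalities and $(k!)^2\le(2k)!$, the right side of (7.4) has modulus at most $e^{C/(\kappa^2\tau)}g^*$.

To bound $|F_j(\lambda_j)|$ from below, we use the classical identities [W]
$$\mathcal J(z):=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)=\prod_i\Big(1-\frac{z^2}{z_i^2}\Big),\qquad\int_0^{z_j}zJ_\nu(z)^2dz=\frac{z_j^2}2J_\nu'(z_j)^2.$$
They give
$$F_j(\lambda_j)^2=\frac{z_j^2}4\,\mathcal J'(z_j)^2=\frac12\,z_j^{-2\nu}\int_0^{z_j}\mathcal J(z)^2z^{2\nu+1}dz.$$
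The proof of Lemma 5 showed that $z_i\ge c_0i$, so $\mathcal J\ge1-\pi^2/24>\frac12$ on $[0,c_0/2]$. Also $\nu\le1/\kappa$ and $\log z_j\le\kappa^{-1}+\sqrt{\lambda_j}$. Therefore
$$|F_j(\lambda_j)|\ge c^{\nu+1}z_j^{-\nu}\ge\exp\big(-C/\kappa^2-\sqrt{\lambda_j}/\kappa\big).$$
As $|\Phi_j'(1)|\ge c\sqrt\kappa$, identity (7.4) yields
$$|a_j|e^{-4\tau\lambda_j}\le e^{C/(\kappa^2\tau)}\,e^{\sqrt{\lambda_j}/\kappa-\tau\lambda_j}\,g^*.$$
Summing over $j$ with (7.1) proves (7.3).

**Step 2: an interpolation inequality.** After shrinking $D$, we may assume $D\subset(a,1)\times(0,T)$ for some $a>0$. Let $D_t$ be the section of $D$ at time $t$. Choose $\delta>0$ such that $E=\{t:|D_t|\ge\delta\}$ has positive measure, and put $\mathcal O=\iint_D|y|$.

We claim that there are $\theta\in(0,1)$ and $C_*$, depending only on $a$ and $\delta$, such that
$$\|y(t_*+4\tau)\|\le e^{C_*/(\kappa^2\tau)}\,\mathcal O^\theta\,\|y(t_*)\|^{1-\theta}\tag{7.5}$$
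whenever $t_*\ge0$, $0<\tau\le1$ and $|E\cap(t_*+2\tau,t_*+4\tau)|\ge\tau$.

Translate time so that $t_*=0$. Let $R=1+\log(1/a)$, let $B$ be the right side of (7.2), and put $\varepsilon=4\mathcal O/(\delta\tau)$. By Chebyshev's inequality, there is a set $E'\subset E\cap(2\tau,4\tau)$ with $|E'|\ge\tau/2$ on which $\int_{D_t}|y|\,dx\le2\mathcal O/\tau$.

For $t\in E'$ we then have $|y(\cdot,t)|\le\varepsilon$ on a subset of $(a,1)$ of measure at least $\delta/2$. The image of this subset under $\log$ lies in $[-R,0]$ and has measure at least $\delta/2$. Lemma 8 in the variable $s$, followed by Cauchy's inequality, gives
$$|g(t)|\le B^{1-\theta_1}\varepsilon^{\theta_1}\qquad(t\in E').$$
By (7.2) we also have $|g|\le B$ on $|t-3\tau|\le2\tau$. Lemma 8 in the variable $t$ gives $g^*\le B^{1-\theta}\varepsilon^\theta$, where $\theta=\theta_1\theta_2$ and $\theta_2$ is absolute. Together with (7.3), this proves (7.5).

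**Step 3: iteration.** We use the density-point method of [PW, AEWZ]. Fix $q\in(1-\theta,1)$ and a density point $t_\infty\in(0,T)$ of $E$. Put
$$t_n=t_\infty+\ell q^n,\qquad\tau_n=\frac{t_n-t_{n+1}}4=\frac{1-q}4\,(t_n-t_\infty).$$
Choose $\ell>0$, independently of $\alpha$, so small that $t_0<T$, $\tau_0\le1$ and $|(t_\infty,t_n)\setminus E|\le\tau_n$ for all $n\geq0$. Then (7.5) applies with $t_*=t_{n+1}$ and $\tau=\tau_n$. Iterating $n$ times gives
$$\|y(T)\|\le\|y(t_0)\|\le\exp\Big(\frac{C_*}{\kappa^2\tau_0}\sum_{k\ge0}\Big(\frac{1-\theta}q\Big)^k\Big)\,\mathcal O^{1-(1-\theta)^n}\,\|y_0\|^{(1-\theta)^n}.$$
The series converges. Letting $n\to\infty$ proves the upper bound.

**Step 4: optimality.** For rectangles, a lower bound of this order is due to [CMV]. It also follows quickly from Section 5.

Take $N=\lfloor\varepsilon_0/(T\kappa^2)\rfloor$ and $M^2=N/T$. For small $\kappa$ we have $M\ge1$ and $\kappa N\ge1$. So, for a suitable absolute $\varepsilon_0>0$,
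$$\lambda_N\le C\kappa^2N^2\le C\varepsilon_0M^2\le e^{-3}M^2.$$
The function $w_N$ solves the heat equation. If $D\subset(a,1)\times(0,T)$, then (5.1) and (5.2) give
$$\iint_D|w_N|\le T\,2^NM^{1-2N}e^{N+C_aM},\qquad\|w_N(\cdot,T)\|\ge c_T\,e^{3N}M^{2-2N}.$$
The best constant is thus at least $c_T\exp(N-C_a\sqrt{N/T})$. For small $\kappa$ this exceeds $e^{N/2}\ge\exp\big(c/(T\kappa^2)\big)$. ∎
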